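\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Critical Activated Random Walks in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuous-time dynamics of totally asymmetric Activated Random Walks at and near the critical density, for every finite sleep rate. We prove that avalanches travel at a deterministic speed, faster than the particles themselves. From this we obtain the real-time scaling limit of the critical flow and the dynamic critical exponents predicted by Dickman, Rolla and Sidoravicius. We also find exponents for directed walks in every dimension.
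\end{abstract}

\section{Introduction}
\label{sec:intro}

In the totally asymmetric Activated Random Walk (ARW) on $\Z$, particles are either active or sleeping. An active particle steps to the right at rate $1$ and, when alone at its site, falls asleep at rate $0<\lambda<\infty$. A sleeping particle stays put until another particle lands on its site and wakes it. ARW is a basic model of absorbing-state transitions and self-organized criticality, see~\cite{LS,Rolla} for surveys and~\cite{Explosivity,HJJ,JJM} for recent progress. Most of the theory rests on the Abelian property, which tells us how many jumps occur but not when they occur.

Start with $\eta(x)$ active particles at each $x\in\Z$, the $\eta(x)$ being i.i.d.\ with finite mean $\zeta$. The system fixates if $\zeta<\zeta_c=\frac{\lambda}{1+\lambda}$ and stays active otherwise~\cite{CRS}. Power laws in time are expected at and near $\zeta_c$, see~\cite[\S1.3]{Rolla}.

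We are concerned with two quantities. The \emph{flow} $F(t)$ is the number of jumps from $0$ to $1$ during $[0,t]$. The \emph{activity} $a(t)$ is the mean number of active particles per site at time $t$, so that $\E F(t)=\int_0^t a$. We will compare $F$ with the \emph{sequential flow} $C_L$, the total number of jumps from $0$ to $1$ when only the particles in $[-L,0]$ are released.

Let $\sigma_s^2=\zeta_c(1-\zeta_c)$, let $\sigma_p^2$ be the variance of $\eta(0)$, and put $\rho=\sigma_s/\sigma_p$. For $\zeta=\zeta_c$ and $\sigma_p<\infty$, Cabezas and Rolla~\cite{CR} proved that $(\sigma_p^{-1}\vep\,C_{\lfloor\vep^{-2}x\rfloor})_{x\ge0}$ converges as $\vep\to0$, in the $J_1$ metric and in finite-dimensional distributions, to a self-similar pure-jump process $(\CC^\rho_x)_{x\ge0}$.

\begin{theorem}
\label{thm:limit}
There is a constant $v=v(\lambda)$, with $1<v<1+\lambda$, such that whenever $\zeta=\zeta_c$ and $\sigma_p<\infty$,
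\[
\frac1{\sigma_p}\big(\vep\,F(\vep^{-2}t)\big)_{t\ge0}\stackrel{\dd}{\to}\big(\CC^\rho_{vt}\big)_{t\ge0}
\]
in the Skorohod $M_1$ metric as $\vep\to0$.
\end{theorem}

\begin{remark}
Cabezas, Rolla and Sidoravicius~\cite{CRS} found the real-time limit for the particle-hole model, a version of the case $\lambda=\infty$. There the moving particles do not interact, and the speed is just the drift of the walk. They posed the problem for finite $\lambda$ in~\cite[\S4]{CRS}, and~\cite{CR} solved its analogue with time replaced by the number of sites released. At finite $\lambda$ activity is relayed from particle to particle, and the speed is a collective property of the avalanche.
\end{remark}

The same constant governs the activity on both sides of the transition. Below, $B$ is a standard Brownian motion, and $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$ for large $t$.

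\begin{theorem}
\label{thm:exponents}
Let $\eta$ be Poisson with mean $\zeta=\zeta_c+\Delta$, and let $\sigma^2=\zeta_c(2-\zeta_c)$.
\begin{enumerate}
\item[(i)] If $\Delta=0$, then
\[
a(t)\asymp t^{-1/2},\qquad
\int_0^t a\sim\sigma\sqrt{\frac{2vt}{\pi}},\qquad
\Pb[F(t)=0]\sim\frac{\sigma e^{\zeta_c}}{\zeta_c\sqrt{2\pi vt}}.
\]
\item[(ii)] The lower and upper limits of $\frac1t\int_0^ta$ as $t\to\infty$ are both $(1+o(1))\,v\Delta$ as $\Delta\downarrow0$.
\item[(iii)] The lower and upper limits of $-\frac1t\log a(t)$ as $t\to\infty$ are both $(1+o(1))\,\frac{v\Delta^2}{2\sigma^2}$ as $\Delta\uparrow0$.
\item[(iv)] If $t\to\infty$ and $\Delta\sqrt{vt}/\sigma\to\gamma\in\mathbb R$, then
$\int_0^ta\sim\sigma\sqrt{vt}\;\E\big[\max_{s\le1}(B_s+\gamma s)\big]$.
\end{enumerate}
\end{theorem}

So the activity decays with exponent $\frac12$, the order parameter exponent is $\beta=1$, and the relaxation time diverges with exponent $\nu_\parallel=2$. Dickman, Rolla and Sidoravicius~\cite[\S3]{DRS} predicted these values, the tail exponent $\frac12$ of the first passage time, and the dynamic exponent $z=1$, from simulations of a variant in which a lone particle has slightly different rates. Their mean-field theory gives $a(t)\asymp t^{-1}$ instead. They also saw activity gather in a narrow band moving at a speed greater than $1$, which we confirm for a single avalanche in \S\ref{sec:speed}. As far as we know, no dynamic exponent had been established for ARW on $\Z^d$ with finite sleep rate.

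Both theorems come from an exact comparison between time and distance, which is the statement that $z=1$. It uses the natural coupling of $F$ and $(C_L)_L$ described in \S\ref{sec:sequential}. Write
\[
L_-=\lfloor(1-\delta)vt\rfloor,\qquad L_+=\lceil(1+\delta)vt\rceil.
\]

\begin{theorem}
\label{thm:sandwich}
For every $\delta\in(0,1)$ there are $\kappa,c>0$, depending only on $\lambda$ and $\delta$, such that the following hold for all $t\ge1$.
\begin{enumerate}
\item[(a)] $\E\big[(F(t)-C_{L_+})^+\big]\le c^{-1}\zeta e^{-ct}$.
\item[(b)] $\Pb[F(t)<C_{L_-}\mid\eta]\le c^{-1}e^{-ct}$ on the event that $\sum_{x\in I}(\eta(x)-\zeta_c)\le\kappa L_-$ for every interval $I\subseteq[-L_-,0]$.
\end{enumerate}
\end{theorem}

The \emph{directed} ARW on $\Z^d$ is defined in the same way, with jumps from $x$ to each of $x+e_1,\dots,x+e_d$ at rate $1/d$. Its critical density is also $\frac\lambda{1+\lambda}$, see~\cite{Rolla}. Combining the simpler parts of our argument with an estimate of Bou-Rabee and Panagiotis~\cite{BP} for parking, we get the following.

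\begin{theorem}
\label{thm:higher}
Consider the directed ARW on $\Z^d$ with Poisson initial condition. For $d\ge1$ and $\zeta>\zeta_c$,
\[
\zeta-\zeta_c\le a(t)\le(1+\lambda)(\zeta-\zeta_c)+o(1)\qquad\text{as }t\to\infty.
\]
For $\zeta=\zeta_c$, we have $a(t)\asymp t^{-3/4}$ if $d=2$, and $\int_0^ta\asymp\log t$ if $d\ge3$.
\end{theorem}

The idea behind Theorem~\ref{thm:sandwich} is as follows. Although ARW is not attractive, it preserves an order on the \emph{gaps} between consecutive arrivals: spreading out the arrivals at a site spreads out the departures and keeps the site busy for longer. Such orders are familiar from tandem queues~\cite{MP}. An exact mass balance shows that the longer the sites are busy, the faster mass is transported. Hence no group of particles can outrun a single avalanche, whose mean speed we can compute. For the opposite bound, we embed a group of particles in a single avalanche, and then join blocks by a coarse-graining argument in the style of last-passage percolation, compare~\cite{Martin}.

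The $M_1$ metric in Theorem~\ref{thm:limit} cannot be replaced by $J_1$, because $F$ has unit jumps and the limit is discontinuous. We also point out that $v$ is given by a limit rather than a closed formula, that $a(t)$ is determined pointwise only up to constant factors, and that our results do not cover walks which can step backwards.

We define $v$ in \S\ref{sec:speed}. The construction of the dynamics is in \S\ref{sec:construction}, and \S\ref{sec:sequential} collects what we need about the sequential flow. The monotonicity in the gaps is proved in \S\ref{sec:busy} and gives Theorem~\ref{thm:sandwich}(a) in \S\ref{sec:upper}. Part (b) takes \S\ref{sec:block} and \S\ref{sec:lower}. We deduce Theorems~\ref{thm:limit} and~\ref{thm:exponents} in \S\ref{sec:convergence} and prove Theorem~\ref{thm:higher} in \S\ref{sec:higher}.

\section{Formal definition of the speed}
\label{sec:speed}

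From now on we write $p=\zeta_c$. Unless stated otherwise, the constant $c>0$ and those implicit in $O(\cdot)$ depend only on $\lambda$ and $\delta$, and may change from line to line.

Place a sleeping particle at each site $x\ge1$ independently with probability $p$, and add an active particle to site $1$ at time $0$. We call the resulting evolution the \emph{single avalanche}. A site is \emph{busy} while it holds an active particle, and \emph{stable} otherwise. Let $b_x$ be the expected total time during which $x$ is busy. We will see in \S\ref{sec:busy} that $b_x$ is non-increasing, and we define
\[
b=\lim_{x\to\infty}b_x,\qquad v=\frac1{1-pb}.
\]
With probability $p$, site $1$ first holds two particles for a mean time $\frac12$. In any case it then holds one active particle for a mean time $\frac1{1+\lambda}=1-p$. So $b_1=1-\frac p2$ and $1\le v<\frac1{1-p}=1+\lambda$. The strict inequality $v>1$ is proved in \S\ref{sec:upper}.

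The next statement, proved in \S\ref{sec:convergence}, justifies calling $v$ the speed.

\begin{theorem}
\label{thm:band}
For each $\delta\in(0,1)$, with probability $1-O(e^{-ct})$ all the active particles of the single avalanche at time $t$ lie in $[L_-,L_+]$. The probability that there is such a particle is asymptotic to $(\pi p(1-p)vt)^{-1/2}$.
\end{theorem}

\section{Explicit construction and comparison principle}
\label{sec:construction}

\subsection*{Marks and clocks}

To each site we attach independent exponential variables $(E_k)_{k\in\Z}$ of rate $1$ and $(E'_k)_{k\in\Z}$ of rate $\lambda$, called its \emph{marks}. We omit the index of the site when possible. Define $\Gamma_k$ by $\Gamma_0=0$ and $\Gamma_k-\Gamma_{k-1}=E_k$, and let
\[
J(u)=\max\{k:\Gamma_k\le u\},\qquad
r(n)=\Gamma_{n-1}+\min\{E_n,E_n'\},\qquad
Y(n)=\one\{E_n'<E_n\}.
\]
The $Y(n)$ are i.i.d.\ Bernoulli$(p)$, the function $r$ is increasing, and $J(r(n))=n-Y(n)$.

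The \emph{input} of the site is a non-decreasing, right-continuous, integer-valued step function $N(t)$. Its \emph{clock} is the continuous function $U(t)$ with right derivative
\begin{equation}
\label{eq:clock}
A(t)=\big(N(t)-J(U(t))\big)\,\one\{U(t)<r(N(t))\}.
\end{equation}
The increase of $N$ from $k-1$ to $k$ is the \emph{arrival with label $k$}. When $U$ reaches $\Gamma_k$ a particle leaves, and this is the \emph{jump with label $k$}.

We obtain the ARW by taking
\begin{equation}
\label{eq:system}
U_x(0)=0,\qquad N_x(t)=\eta(x)+J_{x-1}(U_{x-1}(t)).
\end{equation}
Indeed, a site holds $N-J(U)$ particles, of which $A$ are active. A lone particle jumps or falls asleep, according to $Y(N)$, when the clock reaches $r(N)$. Lack of memory gives the correct rates. In particular $F(t)=J_0(U_0(t))$. This is the site-wise construction of~\cite[\S2]{CRS}, except that we drop the sleep instructions which can never act and keep the labels $k\le0$ for later use.

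\begin{lemma}[Comparison]
\label{lem:comparison}
Let $U,\tilde U$ be clocks with the same marks and with inputs $N\le\tilde N$ on $[s,\infty)$. If $U(s)\le\tilde U(s)$, then $U\le\tilde U$ on $[s,\infty)$.
\end{lemma}

This holds because both clocks are piecewise linear and, whenever they are equal, the right derivative of $\tilde U$ is at least that of $U$. The same argument covers any change that increases the right-hand side of~\eqref{eq:clock} as a function of $U$. One such change is to put a sleeping particle at an initially empty site, which amounts to adding $1$ to $N$ and setting $E_1'=0$. Going from left to right, we see that adding particles, or making them arrive earlier, advances all the clocks downstream. We refer to these facts as \emph{comparison}.

The system on $\Z$ is the increasing limit of the systems with $\eta$ set to zero on $(-\infty,-M)$, see~\cite[\S11]{Rolla} for general constructions. In these systems the mean outflow of a site is at least its mean inflow, by comparison and translation. So each site holds at most $\zeta$ particles on average, and
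\begin{equation}
\label{eq:apriori}
\E J_x(U_x(t))\le\zeta t.
\end{equation}
The limit still satisfies \eqref{eq:clock}--\eqref{eq:apriori}, since delaying each arrival by at most $h$ delays a clock by at most $h$. It is translation invariant, so each site holds exactly $\zeta$ particles on average. The input of a site is independent of its own marks.

\subsection*{Chains at rest}

If $U\le r(n)$ and the input ends at the value $n$, then the clock ends at $r(n)$, regardless of the arrival times. This is the Abelian property. When $N=n$ and $U=r(n)$ we say that the site is \emph{at rest at level $n$}. It then holds $Y(n)$ sleeping particles.

A \emph{chain} consists of sites $1,2,\dots$ with $N_{x+1}=J_x(U_x)$. It is at rest at level $m$ if all its sites are at rest and site $1$ is at level $m$. Site $x+1$ is then at level $\Phi_x(m)$, where
\[
\Phi_0(m)=m,\qquad\Phi_x(m)=\Phi_{x-1}(m)-Y_x(\Phi_{x-1}(m)).
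\]
The map $\Phi_x$ is non-decreasing, and $m-\Phi_x(m)$ is Binomial$(x,p)$.

The level of a site is determined by the marks to its left, so its own marks, relabelled starting from that level, are again i.i.d. Hence a chain at rest, at any level, is an ARW with i.i.d.\ Bernoulli$(p)$ sleeping particles. Given the marks of $1,\dots,x$, the same is true of the sites $x+1,x+2,\dots$ Arrivals at site $1$ will always occur at non-negative times, independent of the marks of the chain.

If $n$ particles arrive at a chain at rest at level $m$, the total number of jumps out of $x$ is $Z_x=\Phi_x(m+n)-\Phi_x(m)$. This is a gap between two of the coalescing walks of~\cite{CR}. It is a lazy walk started at $n$ and absorbed at $0$, with steps $\pm1$ of probability $p(1-p)$ each. Let $\tilde Z$ be the walk with these steps, started at $0$ and not absorbed. The reflection principle and the local central limit theorem give
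\begin{equation}
\label{eq:survival}
\E Z_x=n,\qquad\Pb[Z_x>0]=\Pb[-n<\tilde Z_x\le n]=O(n/\sqrt x).
\end{equation}
For $n=1$ and $j\ge1$ they give $\Pb[Z_x\ge j]=\Pb[\tilde Z_x\in\{j-1,j\}]$, and hence
\begin{equation}
\label{eq:llt}
\sqrt x\;\Pb[Z_x\ge y\sqrt x]\to2\varphi(y)\quad\text{uniformly in }y>0,
\end{equation}
where $\varphi$ is the centered Gaussian density with variance $2p(1-p)$.

\subsection*{Mass balance}

For a chain started at rest, let $f_0(t)$ be the mean number of arrivals at site $1$ during $[0,t]$, and $f_x(t)$ the mean number of jumps out of $x$. Let $a_x(t)=\E A_x(t)$ and $q_x(t)=\Pb[A_x(t)>0]$, so that $f_x(t)=\int_0^ta_x$ for $x\ge1$. For the system on $\Z$, let $q(t)=\Pb[A_0(t)>0]$ and let $\theta(t)=\Pb[N_0(t)=0]$ be the probability that the origin has not yet been visited.

\begin{lemma}
\label{lem:balance}
For a chain started at rest and for the system on $\Z$, respectively,
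\begin{align}
f_{x-1}(t)-f_x(t)&=a_x(t)-p\,q_x(t),\label{eq:balance}\\
a(t)-p\,q(t)&=\zeta-p+p\,\theta(t).\label{eq:identity}
\end{align}
\end{lemma}

To prove this, condition on the input of a site and let $n=N(t)$. Suppose the site started at rest, or else that $n\ge1$. It is stable at time $t$ exactly when $U(t)=r(n)$. This event is determined by $\min\{E_n,E'_n\}$ and the marks with labels less than $n$, so it is independent of $Y(n)$. Therefore, given that the site is stable, it holds a sleeping particle with probability $p$. In a chain, the mean number of particles at $x$ is thus $a_x+p(1-q_x)$, and it also equals $p+f_{x-1}-f_x$. On $\Z$, it is $a+p(1-q-\theta)$, and it also equals $\zeta$. This proves the lemma.

Since $0\le q\le a$, we have
\begin{equation}
\label{eq:twosided}
a-pq\le a\le(1+\lambda)(a-pq).
\end{equation}

\subsection*{A crude bound on the stabilization time}

\begin{lemma}
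\label{lem:crude}
Suppose sites $1,\dots,R$ are initially stable and particles arrive at site $1$ at times $t_1,\dots,t_n$. Let $S$ be the time from which these sites remain stable. Then
\[
\Pb[S>t]\le4^R\sum_{j=1}^ne^{-(t-t_j)/2}.
\]
\end{lemma}

We may assume $t\ge\max_jt_j$. Let $V(t)=\sum_{x=1}^R4^{R-x}A_x(t)$. A jump out of $x$ creates at most two active particles at $x+1$, so it decreases $V$ by at least $\frac124^{R-x}$. Falling asleep decreases $V$, and an arrival at site $1$ adds at most $2\cdot4^{R-1}$. So $\E V(t)$ is bounded by the right-hand side above. Since $S>t$ implies $V(t)\ge1$, the lemma follows.

\section{Sequential stabilization}
\label{sec:sequential}

Keep the same marks, release only the particles in $[-L,0]$, and let $C_L(x)$ be the total number of jumps out of $x$. Then $C_L(-L-1)=0$ and
\begin{equation}
\label{eq:lindley}
C_L(x)=\big(n_x-Y_x(n_x)\big)^+,\qquad n_x=\eta(x)+C_L(x-1).
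\end{equation}
We set $C_L=C_L(0)$. By the Abelian property, $(C_L)_L$ has the law of the flow process of~\cite{CR}.

Since $n_x$ is determined by $\eta$ and the marks to the left of $x$, the variables $Y_x(n_x)$ are i.i.d.\ Bernoulli$(p)$ and independent of $\eta$. In particular, the final configuration is dominated by i.i.d.\ Bernoulli$(p)$ sleeping particles.

As observed in~\cite{CRS}, the recursion~\eqref{eq:lindley} is a reflected random walk. Let $W$ be a random walk from $0$ with steps distributed as $\eta(0)-Y$, where $Y$ is an independent Bernoulli$(p)$ variable. Then $C_L$ has the law of $\max_{m\le L+1}W_m$. Kac's formula~\cite{Kac} for the mean of this maximum reads
\begin{equation}
\label{eq:kac}
\E C_L=\sum_{m=1}^{L+1}g(m),\qquad g(m)=\frac{\E W_m^+}{m}.
\end{equation}
Take expectations in~\eqref{eq:lindley} at $x=0$, with $L+1$ in place of $L$. Since $C_{L+1}(-1)$ has the law of $C_L$, we get
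\begin{equation}
\label{eq:zero}
\zeta-p+p\,\Pb[\eta(0)=0]\,\Pb[C_L=0]=g(L+2).
\end{equation}

\section{Monotonicity of the busy time}
\label{sec:busy}

The purpose of this section is to show that sites are busiest when particles come one at a time.

\begin{proposition}
\label{prop:busy}
If $n$ particles arrive at a chain at rest, at arbitrary times, then the expected total time during which site $x$ is busy is at most $n\,b_x$.
\end{proposition}

We start with a deterministic statement about one site.

\begin{lemma}
\label{lem:gaps}
Let a site at rest receive $n$ particles, in one scenario at times $t_1\le\dots\le t_n$ and in another at times $\tilde t_1\le\dots\le\tilde t_n$. Suppose $\tilde t_i-t_i$ is non-decreasing in $i$. Then the jump times $d_k$ and $\tilde d_k$ are such that $\tilde d_k-d_k$ is non-decreasing in $k$, and the total busy time is at least as large in the second scenario.
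\end{lemma}

The clock runs through the same interval $[u_0,u_1]$ in both scenarios. Fix $u\in(u_0,u_1]$, let $\tau(u)$ and $\tilde\tau(u)$ be the times at which it reaches $u$, and put $h=\tilde\tau(u)-\tau(u)$. Let $i\ge1$ be the number of arrivals strictly before $\tau(u)$ in the first scenario. These arrivals alone bring the clock to $u$ at time $\tau(u)$. In the second scenario each of them is delayed by at most $\tilde t_i-t_i$, so comparison gives $h\le\tilde t_i-t_i$. It follows that
\begin{equation}
\label{eq:later}
\tilde t_j\ge t_j+h\qquad\text{for all }j>i.
\end{equation}

We draw two conclusions. First, for $j>i$ we have $\tilde t_j\ge\tau(u)+h=\tilde\tau(u)$, so at most $i$ particles arrive strictly before $\tilde\tau(u)$. By~\eqref{eq:clock}, the speed at which the clock reaches $u$ is no larger in the second scenario. The busy time is the integral of the reciprocal of this speed over $u\in(u_0,u_1]$, so it is at least as large in the second scenario.

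Second, \eqref{eq:later} gives $\tilde N(s+h)\le N(s)$ for all $s\ge\tau(u)$. As $\tilde U(\tau(u)+h)=u=U(\tau(u))$, comparison gives $\tilde U(s+h)\le U(s)$ for all such $s$. Hence $\tilde\tau(u')-\tau(u')\ge h$ for $u'>u$, that is, $\tilde\tau-\tau$ is non-decreasing. The jump times are the values of $\tau$ and $\tilde\tau$ at the points $\Gamma_k\in(u_0,u_1]$, so Lemma~\ref{lem:gaps} is proved.

To prove Proposition~\ref{prop:busy}, fix the marks and enlarge the gaps between arrivals so that each particle comes after the sites $1,\dots,x$ have become stable. Applying Lemma~\ref{lem:gaps} to sites $1,\dots,x$ in turn, we see that this does not decrease the busy time of $x$. Each particle now meets a chain at rest at a deterministic level, so it contributes a busy time of mean $b_x$. This proves the proposition.

In the single avalanche, the chain $2,3,\dots$ receives one particle on average. Thus $b_{x+1}\le b_x$, as claimed in \S\ref{sec:speed}. More generally, apply the proposition to the chain $x-R+1,\dots,x$, discarding its arrivals after time $t$. For any chain started at rest we get
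\begin{equation}
\label{eq:busy}
\int_0^tq_x\le b_R\,f_{x-R}(t),\qquad x\ge R\ge1.
\end{equation}

\section{Upper bound on the flow}
\label{sec:upper}

Here we show that nothing travels faster than $v$.

\begin{proposition}
\label{prop:early}
For every $\delta\in(0,1/v)$ there is $\alpha>0$ such that, for any chain started at rest and all $x,t\ge0$,
\[
f_x(t)\le O(1)\,f_0(t)\,\exp\big\{\alpha\big(t-(\tfrac1v-\delta)x\big)\big\}.
\]
\end{proposition}

Discard the arrivals after time $t$, and let $\Lambda_x=\alpha\int_0^\infty e^{-\alpha s}f_x(s)\,\dd s$. Then $\Lambda_0\le f_0(t)$ and $f_x(t)\le e^{\alpha t}\Lambda_x$. For $x\ge1$ we also have $\Lambda_x=\int_0^\infty e^{-\alpha s}a_x(s)\,\dd s$, so~\eqref{eq:balance} gives
\[
\Lambda_{x-1}-\Lambda_x=\alpha\Lambda_x-\alpha p\int_0^\infty e^{-\alpha s}q_x(s)\,\dd s.
\]
Since $0\le q_x\le a_x$, this shows that $\Lambda_x\le\Lambda_{x-1}\le(1+\alpha)\Lambda_x$. Integrating by parts and using~\eqref{eq:busy}, for $x\ge R$ the last integral is at most $b_R\Lambda_{x-R}\le b_R(1+\alpha)^R\Lambda_x$. Hence
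\[
\Lambda_{x-1}\ge\big(1+\alpha-\alpha p\,b_R(1+\alpha)^R\big)\Lambda_x,\qquad x\ge R.
\]
Choose $R$ with $1-pb_R>\frac1v-\delta$, and then $\alpha$ so small that the factor on the right is at least $e^{\alpha(1/v-\delta)}$. We get $\Lambda_x\le e^{-\alpha(1/v-\delta)(x-R)}\Lambda_0$ for all $x$, which proves the proposition.

\subsection*{Proof of Theorem~\ref{thm:sandwich}(a)}

Let $L=L_+$. Modify the system by starting the clocks in $[-L,0]$ from their final values in \S\ref{sec:sequential}, keeping the same inflow from site $-L-1$. By comparison, $F(t)-C_L$ is at most the number of jumps out of $0$ during $[0,t]$ in the modified system.

By the Markov property, the modified system is an ARW on $[-L,0]$ started from the stabilized configuration and fed by an independent inflow. That configuration is dominated by i.i.d.\ Bernoulli$(p)$ sleeping particles. By comparison again, $\E[(F(t)-C_L)^+]\le f_{L+1}(t)$, where $f$ refers to a chain at rest fed by the same inflow. By~\eqref{eq:apriori}, $f_0(t)\le\zeta t$. Proposition~\ref{prop:early}, with $\frac{\delta}{4v}$ in place of $\delta$, now gives the bound.

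\subsection*{The speed is larger than one}

Replace the right-hand side of~\eqref{eq:clock} by $(N-J(U))\one\{N-J(U)\ge2\}$. By comparison, this can only decrease the flow. The resulting system is a zero-range process, in which a site with $n$ particles emits one at rate $n\one\{n\ge2\}$. Let $\eta(x)$ be Poisson$(\phi)$ conditioned to be positive. This product measure is invariant for the zero-range process~\cite{Andjel}. Its density is $\zeta=\phi+\frac{\phi}{e^\phi-1}>p$, and its mean jump rate is $\phi$.

Hence the ARW with this initial condition has $\E F(t)\ge\phi t$. On the other hand, $g(m)\to\zeta-p$, so Theorem~\ref{thm:sandwich}(a) and~\eqref{eq:kac} give $\limsup_t\E F(t)/t\le v(\zeta-p)$. Therefore
\[
v\ge\frac{\phi}{\phi+\frac{\phi}{e^\phi-1}-p},
\]
and the right-hand side exceeds $1$ when $\phi$ is large.

\section{Passage through one block}
\label{sec:block}

Let $n$ particles arrive at time $0$ at a chain at rest. Denote by $X(n,R)$ the time of the last jump out of site $R$, with $X(n,R)=0$ if there is none. The goal of this section is the following estimate.

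\begin{proposition}
\label{prop:block}
For all $K,\delta>0$,
\[
\lim_{R\to\infty}\ \max_{n\le K\sqrt R}\Pb\big[X(n,R)>(\tfrac1v+\delta)R\big]=0.
\]
\end{proposition}

We may assume that $\delta$ is small. We treat the single avalanche first, then most of the $n$ particles, and finally all of them.

For the single avalanche, $f_0\equiv1$ and $f_x(\infty)=\E Z_x=1$. So $f_x$ is the distribution function of a probability measure on $[0,\infty)$. Integrating~\eqref{eq:balance} over $t$ and summing over sites, the mean of this measure is
\[
\int_0^\infty(1-f_x)=\sum_{y=1}^x(1-pb_y)=\frac xv+o(x).
\]
By Proposition~\ref{prop:early}, $f_x((\frac1v-\delta)x)\to0$ for every $\delta>0$. These two facts force
\begin{equation}
\label{eq:single}
f_x\big((\tfrac1v+\delta)x\big)\to1\qquad\text{for every }\delta>0.
\end{equation}

Now let $\ell_R(n)$ be the mean number of jumps out of $R$ after time $(\frac1v+\delta)R$, when $n$ particles arrive at time $0$. We claim that, for every $K$,
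\begin{equation}
\label{eq:most}
\max_{n\le K\sqrt R}\ell_R(n)=o(\sqrt R).
\end{equation}

Consider the single avalanche, and let $G$ be the event that no particle leaves site $R$ by time $t_0=(\frac1v-\frac\delta2)R$. By Proposition~\ref{prop:early}, $\Pb[G^c]=O(e^{-cR})$. On $G$, moving the $Z_R$ arrivals at site $R+1$ back to time $t_0$ can only make the jumps out of $2R$ earlier. Conditioning on the marks of $1,\dots,R$, we get
\[
\E[\ell_R(Z_R)\one_G]\le1-f_{2R}\big((\tfrac2v+\tfrac\delta2)R\big).
\]
The right-hand side vanishes by~\eqref{eq:single}. Since $\ell_R(Z_R)\le Z_R\le R+1$, it follows that $\E[\ell_R(Z_R)]\to0$.

The mean number of jumps out of $R$ \emph{up to} time $(\frac1v+\delta)R$ is $n-\ell_R(n)$, and by comparison it is non-decreasing in $n$. Fix $\gamma>0$ and suppose that $\ell_R(n)\ge2\gamma\sqrt R$ for some $n\le K\sqrt R$. Then $n\ge2\gamma\sqrt R$, and $\ell_R(n')\ge\gamma\sqrt R$ for all $n'\in[n-\gamma\sqrt R,n]$. Since $\varphi$ is strictly decreasing on $[0,\infty)$, \eqref{eq:llt} shows that for large $R$ the variable $Z_R$ lies in this interval with probability at least $c'/\sqrt R$, where $c'=c'(\lambda,\gamma,K)>0$. So $\E[\ell_R(Z_R)]\ge\gamma c'$, which is impossible for large $R$. This proves~\eqref{eq:most}.

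It remains to deal with the few late particles, and we show that they die out. Let $R'=R-\lceil\delta R\rceil$ and $t'=(\frac1v+\delta)R'$. Let $D$ be the number of jumps out of $R'$ after time $t'$. By~\eqref{eq:most}, $\E D=o(\sqrt R)$ uniformly in $n\le K\sqrt R$.

Condition on the marks of $1,\dots,R'$. By~\eqref{eq:survival}, the probability that the $D$ late particles change the total number of jumps out of $R$ is $O(D/\sqrt R)$. If they do not change it, removing them can only delay the last such jump. In that case $X(n,R)$ is at most the stabilization time of $R'+1,\dots,R$ when these sites are fed only by the particles arriving up to time $t'$. There are at most $n+R$ such particles. By Lemma~\ref{lem:crude},
\[
\Pb[X(n,R)>t'+4\delta R]\le O(\E D/\sqrt R)+4^{\lceil\delta R\rceil}(n+R)e^{-2\delta R}\to0.
\]
As $t'+4\delta R\le(\frac1v+5\delta)R$, Proposition~\ref{prop:block} follows.

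\section{Lower bound on the flow}
\label{sec:lower}

We now pass from one block to long distances, and from $O(\sqrt R)$ particles to any number of them.

\begin{proposition}
\label{prop:late}
For every $\delta>0$ there is $\mu<\infty$ with the following property. If $n\ge1$ particles arrive at time $0$ at a chain at rest, then with probability $1-O(e^{-cL})$, uniformly in $n$, the sites $1,\dots,L$ are all stable from time $(\frac1v+\delta)L+\mu n$ on.
\end{proposition}

We first fix some parameters. Choose $M$, then $K$, and then an integer $Q\ge1$ so that
\begin{equation}
\label{eq:parameters}
\frac{1600}{e^M-1}\le\delta,\qquad
\frac{40}{1-e^{-M}}\sum_{j\ge1}e^{Mj-K^2j^2}\le\delta,\qquad
\frac{2M}Q\le\delta.
\end{equation}
Put $h=\lceil K\sqrt R\rceil$ and $H=Qh$, where $R\ge8$ is large enough that $H\le R$.

In the setting of Lemma~\ref{lem:crude}, the time $S$ is stochastically dominated by $2\log(4^R\sum_je^{t_j/2})$ plus an exponential variable of mean $2$. Therefore
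\begin{equation}
\label{eq:moment}
\E\big[e^{2S/R}\big]^{1/2}\le16\sqrt2\,\Big(\sum_je^{t_j/2}\Big)^{2/R}.
\end{equation}
Note that $16\sqrt2\,H^{2/R}\le40$. Using~\eqref{eq:moment} and Proposition~\ref{prop:block}, we can fix $R$ so large that, for all $0\le n'\le H$,
\begin{equation}
\label{eq:X}
\E\big[e^{2X(n',R)/R}\big]^{1/2}\le40,\qquad
\E\big[e^{X(n',R)/R}\big]\le e^{1/v+\delta}.
\end{equation}

Let the chain start at level $0$. For $i\ge1$ and $k\in\Z$, let $T_i(k)$ be the time of the last jump out of site $iR$ with label at most $k$, or $-\infty$ if there is none. Set $T_0(k)=0$ for $k\ge1$ and $T_0(k)=-\infty$ for $k\le0$. We will show by induction on $i$ that
\begin{equation}
\label{eq:induction}
y_i(k):=\E\big[e^{T_i(k)/R}\big]\le\exp\Big\{i\big(\tfrac1v+4\delta\big)+\frac MH(k+ipR)\Big\}\qquad\text{for all }k\in\Z.
\end{equation}
This is clear for $i=0$.

Let $i\ge1$, and let $\FF$ be generated by the marks of the sites up to $(i-1)R$. Given $\FF$, the block $(i-1)R+1,\dots,iR$ is a chain at rest at a known level, with known arrival times. Write $\Phi$ for its level map $\Phi_R$, and $T=T_{i-1}$. For $m\in\Z$, let $S(m)$ be the stabilization time of the block if only the arrivals with label at most $m$ take place, or $-\infty$ if there are none. Split these arrivals into groups of $H$ consecutive labels. By~\eqref{eq:moment} and subadditivity of $s\mapsto s^{2/R}$,
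\begin{equation}
\label{eq:S}
\E\big[e^{2S(m)/R}\,\big|\,\FF\big]^{1/2}\le40\sum_{l\ge0}e^{T(m-lH)/R}.
\end{equation}

Fix $k$ and let $m=k+\lceil pR\rceil+h$. Let $j^*$ be the least $j\ge0$ with $\Phi(m+jH)\ge k$. By Hoeffding's inequality, for $j\ge1$,
\[
\Pb[j^*=j\mid\FF]\le\Pb\big[\mathrm{Binomial}(R,p)>pR+jh\big]\le e^{-2K^2j^2}.
\]
Remove the arrivals with label above $m+j^*H$. Every jump out of $iR$ with label at most $k$ still takes place, and by comparison it takes place no earlier. Hence $T_i(k)\le S(m+j^*H)$.

When $j^*=0$ we need a better bound. Besides removing the arrivals with label above $m$, delay those with label in $(m-H,m]$ until time $\max\{T(m),S(m-H)\}$. At that time the block is at rest at an $\FF$-measurable level. So
\[
T_i(k)\le\max\{T(m),S(m-H)\}+X,
\]
where, given $\FF$, the variable $X$ is distributed as $X(n',R)$ for some $n'\le H$. Putting both cases together,
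\[
e^{T_i(k)/R}\le e^{T(m)/R}e^{X/R}+e^{S(m-H)/R}e^{X/R}+\sum_{j\ge1}\one\{j^*=j\}\,e^{S(m+jH)/R}.
\]

Take expectations given $\FF$, using \eqref{eq:X}, \eqref{eq:S} and the Cauchy--Schwarz inequality, and then average over $\FF$. We obtain
\[
y_i(k)\le e^{1/v+\delta}y_{i-1}(m)+1600\sum_{l\ge1}y_{i-1}(m-lH)
+40\sum_{j\ge1}e^{-K^2j^2}\sum_{l\ge0}y_{i-1}\big(m+(j-l)H\big).
\]
The induction hypothesis has the form $y_{i-1}(k')\le z\,e^{Mk'/H}$ for all $k'$. By~\eqref{eq:parameters}, it gives
\[
y_i(k)\le z\,e^{Mm/H}\big(e^{1/v+\delta}+2\delta\big)\le z\,e^{M(k+pR)/H}e^{1/v+4\delta}.
\]
This proves~\eqref{eq:induction}.

Let $\mu_0=MR/H$ and $0\le i\le L/R$, and take $k=\lceil n-ipR+\delta L/\mu_0\rceil$. The labels of the jumps out of $iR$ are at most $\Phi_{iR}(n)$. By Hoeffding's inequality, $\Phi_{iR}(n)\le k$ with probability $1-O(e^{-cL})$. By~\eqref{eq:induction} and Markov's inequality,
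\[
\Pb\big[T_i(k)>(\tfrac1v+4\delta)iR+\mu_0(k+ipR)+\delta L\big]\le e^{-\delta L/R}.
\]
So, with probability $1-O(e^{-cL})$, all the arrivals at site $iR+1$ occur by time $(\frac1v+6\delta)L+\mu_0(n+1)$. There are at most $n+L$ of them. By Lemma~\ref{lem:crude}, the sites $iR+1,\dots,(i+1)R$ are stable after a further time $2n+2\delta L$, except with probability $4^R(n+L)e^{-n-\delta L}=O(e^{-cL})$. A union bound over $i$ proves Proposition~\ref{prop:late}, with $8\delta$ in place of $\delta$ and $\mu=2\mu_0+2$.

\subsection*{Proof of Theorem~\ref{thm:sandwich}(b)}

Let $L=L_-$, let $\eta$ satisfy the stated condition, and put $n=\lceil2\kappa L\rceil+1$. We may assume that $t$ is large.

The sites in $[-L,0]$ do not form a chain at rest, so we compare them with chains that use the non-positive labels. For $0\le\ell\le L$, define levels $m_x$ for $x\in[-\ell,0]$ by
\[
m_{-\ell}=\eta(-\ell)-n,\qquad m_{x+1}=\eta(x+1)+m_x-Y_x(m_x).
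\]
Consider auxiliary clocks $U^\ell_x$ on $[-\ell,0]$, with the same marks as before and with $U^\ell_x(0)=r_x(m_x)$. Their inputs are $\eta(-\ell)$ at site $-\ell$, and $\eta(x)+J_{x-1}(U^\ell_{x-1})$ at the sites $x>-\ell$.

Given $\eta$, adding $\eta(x)$ to an input merely shifts the labels at $x$. So the auxiliary system is distributed as a chain at rest which receives $n$ particles at time $0$. Apply Proposition~\ref{prop:late} with $\frac\delta{2v}$ in place of $\delta$. If $\kappa$ is small, then $(\frac1v+\frac\delta{2v})(L+1)+\mu n\le t$. Hence the auxiliary system is stable at time $t$ with probability $1-O(e^{-ct})$. In that case $J_0(U^\ell_0(t))=\psi^\ell(0)$, where
\[
\psi^\ell(-\ell-1)=0,\qquad\psi^\ell(x)=n^\ell_x-Y_x(n^\ell_x),\qquad n^\ell_x=\eta(x)+\psi^\ell(x-1).
\]
This is the recursion~\eqref{eq:lindley} without the reflection.

By the condition on $\eta$,
\[
m_x\le-n+\kappa L+1+\sum_{y=-\ell}^{x-1}\big(p-Y_y(m_y)\big).
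\]
The $Y_y(m_y)$ are i.i.d.\ Bernoulli$(p)$, so by Hoeffding's inequality all the $m_x$ are non-positive with probability $1-O(e^{-ct})$. In that case $U^\ell_x(0)\le0=U_x(0)$ for all $x$, and comparison gives $U_0^\ell(t)\le U_0(t)$.

By a union bound, with probability $1-O(e^{-ct})$ we have $F(t)\ge\psi^\ell(0)$ for every $\ell\le L$. If $C_L>0$, let $-\ell-1$ be the last site where $C_L(\cdot)$ vanishes. No reflection occurs after that site, so $C_L=\psi^\ell(0)$. Thus $F(t)\ge C_L$, and Theorem~\ref{thm:sandwich} is proved.

\section{Convergence in the $M_1$ metric and critical exponents}
\label{sec:convergence}

\subsection*{Proof of Theorem~\ref{thm:limit}}

By Kolmogorov's maximal inequality, the condition in Theorem~\ref{thm:sandwich}(b) holds with probability tending to $1$. So $\Pb[C_{L_-}\le F(t)\le C_{L_+}]\to1$. The variable $C_{\lfloor vt\rfloor}$ lies between the same bounds. By~\eqref{eq:kac}, $\E C_L$ is asymptotic to a constant times $\sqrt L$, so $\limsup_t\E[C_{L_+}-C_{L_-}]/\sqrt t$ vanishes as $\delta\to0$. Therefore
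\[
\frac{F(t)-C_{\lfloor vt\rfloor}}{\sqrt t}\to0\quad\text{in probability}.
\]
Convergence of the finite-dimensional distributions now follows from the result of~\cite{CR} quoted in \S\ref{sec:intro}. The processes are non-decreasing, so this implies convergence in the $M_1$ metric~\cite[\S12.5]{Whitt}.

\subsection*{Proof of Theorem~\ref{thm:exponents}}

Fix $\delta$ and suppose $\Delta\le\kappa/4$. For Poisson $\eta$, a Chernoff bound shows that the condition in Theorem~\ref{thm:sandwich}(b) fails with probability $O(e^{-ct})$, uniformly in $\Delta$. Since $\E C_L^2=O(L^2)$, Theorem~\ref{thm:sandwich} gives
\begin{equation}
\label{eq:means}
\E C_{L_-}-O(e^{-ct})\le\int_0^ta\le\E C_{L_+}+O(e^{-ct}).
\end{equation}
It also shows that $\Pb[F(t)=0]$ lies between $\Pb[C_{L_+}=0]$ and $\Pb[C_{L_-}=0]$, up to the same errors. By translation invariance, $\theta(t)=\Pb[\eta(0)=0]\,\Pb[F(t)=0]$. Combining this with~\eqref{eq:identity} and~\eqref{eq:zero}, we get
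\begin{equation}
\label{eq:pointwise}
g(L_++2)-O(e^{-ct})\le a(t)-pq(t)\le g(L_-+2)+O(e^{-ct}).
\end{equation}

What remains is about the walk $W$. Its steps have mean $\Delta$ and variance $\sigma^2+\Delta$. In each case below we let $\delta\to0$ at the end.

If $\Delta=0$, then $g(m)\sim\sigma/\sqrt{2\pi m}$ and $a(t)-pq(t)=pe^{-p}\,\Pb[F(t)=0]$. So (i) follows from \eqref{eq:twosided}, \eqref{eq:kac}, \eqref{eq:means} and~\eqref{eq:pointwise}.

If $\Delta>0$, then $g(m)\to\Delta$, and (ii) follows from~\eqref{eq:kac} and~\eqref{eq:means}.

If $\Delta<0$, we use $\Pb[W_m\ge1]\le\E W_m^+\le s^{-1}\E e^{sW_m}$ for $s>0$. By Cram\'er's theorem, $-\frac1m\log g(m)$ converges to
\[
I(\Delta)=-\log\min_s\E e^{sW_1}=(1+o(1))\frac{\Delta^2}{2\sigma^2}\qquad\text{as }\Delta\uparrow0.
\]
The constant $c$ in~\eqref{eq:pointwise} does not depend on $\Delta$, so the errors there are negligible once $2vI(\Delta)<c$. Together with~\eqref{eq:twosided}, this gives (iii).

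Finally, in the regime of (iv), Donsker's theorem and Doob's $L^2$ inequality give
\[
\frac{\E C_{L_\pm}}{\sigma\sqrt{vt}}\to\E\Big[\max_{s\le1\pm\delta}(B_s+\gamma s)\Big],
\]
and we conclude by~\eqref{eq:means}.

\subsection*{Proof of Theorem~\ref{thm:band}}

By Propositions~\ref{prop:early} and~\ref{prop:late}, with probability $1-O(e^{-ct})$ no particle has left site $L_+$ by time $t$, and the sites $1,\dots,L_-$ are stable from time $t$ on. This is the first statement. On this event, the avalanche is still active at time $t$ if $Z_{L_+}>0$, and it is over if $Z_{L_-}=0$. By~\eqref{eq:llt}, $\Pb[Z_L>0]\sim(\pi p(1-p)L)^{-1/2}$. Letting $\delta\to0$ gives the second statement.

\section{Higher dimensions}
\label{sec:higher}

This section is devoted to Theorem~\ref{thm:higher}. Constants may now depend on $d$. We attach to each jump label an independent direction, uniform in $\{e_1,\dots,e_d\}$. The input of $x$ is $\eta(x)$ plus the number of jumps directed to $x$. It is non-decreasing in the upstream clocks and independent of the marks of $x$. Hence comparison, \eqref{eq:apriori}, \eqref{eq:identity} and~\eqref{eq:twosided} hold with the same proofs.

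Let $\zeta=p$ and $d\ge2$. Let $F(t)$ be the number of jumps out of the origin by time $t$. Write $|x|$ for the $\ell^1$ norm, and let
\[
\mathcal K_L=\{x\in\Z^d:x_1,\dots,x_d\le0,\ |x|\le L\}.
\]
This set has at most $(L+1)^d$ sites, and a particle which leaves it never returns. Let $C_L$ be the total number of jumps out of the origin when only the particles in $\mathcal K_L$ are released.

We use the following result~\cite[Theorem~1.8]{BP}. Let $\xi(x)$ be i.i.d., integer-valued and non-constant, with mean zero and $\E e^{s|\xi(0)|}<\infty$ for some $s>0$. Give each site an independent sequence of directions as above, and let $I_{y,x}(m)$ count those among the first $m$ directions at $y$ which point to $x$. If $u_0=0$ and $u_{n+1}(x)=\big(\xi(x)+\sum_yI_{y,x}(u_n(y))\big)^+$, then $\E u_n(0)\asymp n^{1/4}$ for $d=2$, and $\E u_n(0)\asymp\log n$ for $d\ge3$.

Stabilize $\mathcal K_L$ in decreasing order of $|x|$, and let $n_x$ be the final input of $x$. As in \S\ref{sec:sequential}, the variables $\xi(x)=\eta(x)-Y_x(n_x)$ are i.i.d.\ and independent of the directions. So $C_L$ has the law of $u_{L+1}(0)$. We now show that
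\begin{equation}
\label{eq:cone}
\E C_{\lfloor t/4\rfloor}-o(1)\le\E F(t)\le\E C_{\lceil6t\rceil}+o(1).
\end{equation}

For the lower bound, let $L=\lfloor t/4\rfloor$ and release only the particles in $\mathcal K_L$. As in Lemma~\ref{lem:crude}, the mean of $\sum_{x\in\mathcal K_L}4^{|x|}A_x(t)$ is at most $\zeta(L+1)^d4^Le^{-t/2}=O(e^{-ct})$. So $\mathcal K_L$ is stable at time $t$ with probability $1-O(e^{-ct})$, and then $F(t)\ge C_L$ by comparison. Since $\E C_L^2=O(L^{2d})$, the lower bound follows.

For the upper bound, let $L=\lceil6t\rceil$. As in \S\ref{sec:upper}, start $\mathcal K_L$ from its stabilized state and keep the inflow from outside. In this system consider $V=\sum_{x\in\mathcal K_L}2^{-|x|}A_x$. A jump out of $x$ increases $V$ by at most $3\cdot2^{-|x|}$, and an arrival from outside increases it by at most $2^{1-L}$. By~\eqref{eq:apriori}, for $s\le t$,
\[
\E V(s)\le e^{3t}\,2^{1-L}(L+1)^d\zeta t=O(e^{-ct}).
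\]
The mean number of jumps out of the origin by time $t$ in this system is at most $\int_0^t\E V$, and it bounds $\E[(F(t)-C_L)^+]$. This proves~\eqref{eq:cone}.

Thus $\int_0^ta\asymp t^{1/4}$ for $d=2$ and $\int_0^ta\asymp\log t$ for $d\ge3$. By~\eqref{eq:identity} and~\eqref{eq:twosided} we have $p\theta\le a\le\lambda\theta$, and $\theta$ is non-increasing. Therefore, for $K>1$,
\[
\frac1{Kt}\int_t^{Kt}\theta\le\theta(t)\le\frac1t\int_0^t\theta.
\]
For $d=2$, taking $K$ large gives $a(t)\asymp\theta(t)\asymp t^{-3/4}$.

Finally, at $\zeta=p$ we have $\theta(t)\to0$ in every dimension, by the last display and by Theorem~\ref{thm:exponents}(i) for $d=1$. By comparison, $\theta(t)\to0$ also for $\zeta>p$. The first statement of Theorem~\ref{thm:higher} now follows from~\eqref{eq:identity} and~\eqref{eq:twosided}.

\begin{thebibliography}{99}
\small

\bibitem{Andjel}
E.~D.~\textsc{Andjel}.
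\emph{Invariant measures for the zero range process}.
Ann Probab \textbf{10}:525--547, 1982.

\bibitem{BP}
A.~\textsc{Bou-Rabee}, C.~\textsc{Panagiotis}.
\emph{Sharpness and critical scaling of parking}, 2026.
Preprint. arXiv:2609.02820.

\bibitem{CR}
M.~\textsc{Cabezas}, L.~T.~\textsc{Rolla}.
\emph{Avalanches in critical activated random walks}.
In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius, Birkh\"auser, 2021. arXiv:2008.05783.

\bibitem{CRS}
M.~\textsc{Cabezas}, L.~T.~\textsc{Rolla}, V.~\textsc{Sidoravicius}.
\emph{Non-equilibrium phase transitions: Activated random walks at criticality}.
J Stat Phys \textbf{155}:1112--1125, 2014.

\bibitem{DRS}
R.~\textsc{Dickman}, L.~T.~\textsc{Rolla}, V.~\textsc{Sidoravicius}.
\emph{Activated random walkers: Facts, conjectures and challenges}.
J Stat Phys \textbf{138}:126--142, 2010.

\bibitem{Explosivity}
N.~\textsc{Forien}, C.~\textsc{Hoffman}, T.~\textsc{Johnson}, J.~\textsc{Meisel}, J.~\textsc{Richey}, L.~T.~\textsc{Rolla}.
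\emph{Explosivity in 1-d activated random walk}, 2026.
Preprint. arXiv:2601.03411.

\bibitem{HJJ}
C.~\textsc{Hoffman}, T.~\textsc{Johnson}, M.~\textsc{Junge}.
\emph{The density conjecture for activated random walk}, 2024.
arXiv:2406.01731.

\bibitem{JJM}
T.~\textsc{Johnson}, M.~\textsc{Junge}, J.~\textsc{Meisel}.
\emph{Stationary activated random walk: regularity, heavy tails, and remixing}, 2026.
Preprint. arXiv:2609.31843.

\bibitem{Kac}
M.~\textsc{Kac}.
\emph{Toeplitz matrices, translation kernels and a related problem in probability theory}.
Duke Math J \textbf{21}:501--509, 1954.

\bibitem{LS}
L.~\textsc{Levine}, V.~\textsc{Silvestri}.
\emph{Universality conjectures for activated random walk}.
Probab Surv \textbf{21}:1--27, 2024.

\bibitem{MP}
J.~\textsc{Mairesse}, B.~\textsc{Prabhakar}.
\emph{The existence of fixed points for the $\cdot/GI/1$ queue}.
Ann Probab \textbf{31}:2216--2236, 2003.

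\bibitem{Martin}
J.~B.~\textsc{Martin}.
\emph{Limiting shape for directed percolation models}.
Ann Probab \textbf{32}:2908--2937, 2004.

\bibitem{Rolla}
L.~T.~\textsc{Rolla}.
\emph{Activated random walks on $\Z^d$}.
Probab Surv \textbf{17}:478--544, 2020.

\bibitem{Whitt}
W.~\textsc{Whitt}.
\emph{Stochastic-Process Limits}.
Springer, New York, 2002.

\end{thebibliography}

\end{document}
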